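\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmone}{Theorem \ref{thm:expo}}
\newtheorem*{thmtwo}{Theorem \ref{thm:amenable}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lemma]{Remark}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Hmb}{\mathrm{H}_{\mathrm{mb}}}
\newcommand{\Hcb}{\mathrm{H}_{\mathrm{cb}}}
\newcommand{\Cmb}{\mathrm{C}_{\mathrm{mb}}}
\newcommand{\Ccb}{\mathrm{C}_{\mathrm{cb}}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\Linf}{\mathrm{L}^\infty}
\newcommand{\Linfw}{\mathrm{L}^\infty_{\mathrm{w}^*}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Bounded cohomology of groupoids via smoothing]{Bounded cohomology of measured groupoids via smoothing}
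\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Sarti and Savini on measurable
bounded cohomology: the exponential law for semidirect groupoids and the
vanishing for amenable measured groupoids. Both follow from the fact that
averaging a cocycle over right translations does not change its class.
On a semidirect groupoid the averaged cocycle is continuous in the group
variables. On an amenable groupoid it has a primitive given by a pointwise
formula. The proofs use neither relative injectivity, nor bundles of Banach
spaces, nor the extension of means to fiber products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivational background}
Continuous bounded cohomology, developed by Burger and Monod
\cite{BM,Monod}, is an invariant of locally compact groups with many
applications to rigidity. In measured group theory the objects of interest
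are more often actions and equivalence relations, and measured groupoids
include all three. Sarti and Savini \cite{SS23} attached to a measured
groupoid $\calG$ and a coefficient module $E$ the \emph{measurable bounded
cohomology} $\Hmb^\bullet(\calG,E)$. The theory has since been developed for
groupoids with countable fibers in \cite{SS25} and by Hartnick and Sarti
\cite{HS}.

The computations in \cite{SS23} rest on two results, Theorems 1 and 4 of that
paper. We prove both, in their original generality, from one elementary
operation. The \emph{smoothing} $S\lambda$ of a cochain $\lambda$ is obtained
by multiplying each argument on the right by an independent random arrow and
taking the expectation. The operator $S$ does not increase norms and is
homotopic to the identity (Lemma \ref{lem:smoothing}).

\subsection{The exponential law}
The first result expresses the cohomology of an action through that of the
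acting group.

\begin{introthm}[{\cite[Theorem 1]{SS23}}]\label{thm:expo}
Suppose that a locally compact second countable group $G$ acts on a Lebesgue
space $X$ preserving the measure class. For every measurable coefficient
$(G\ltimes X)$-module $E$ and every $n\geq0$ there is a canonical isometric
isomorphism
\[
\Hcb^n(G,\Linfw(X,E))\cong\Hmb^n(G\ltimes X,E)\,.
\]
\end{introthm}

The original proof changes coordinates and then invokes two results from
Monod's book: the exponential law for $\Linfw$-spaces
\cite[Corollary 2.3.3]{Monod}, and the theorem that $\Linfw$-cochains compute
continuous bounded cohomology isometrically \cite[Proposition 7.5.1]{Monod}.
The latter carries the cohomological content and relies on the theory of
relatively injective resolutions. We keep the coordinates and need neither
result: the continuous cochains form a subcomplex of the groupoid complex, and
$S$ is a homotopy inverse of the inclusion.

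For groups, smoothing is the familiar regularization by convolution, see Blanc
\cite{Blanc} and Monod \cite[Section 7.5]{Monod}. Our proof of Theorem
\ref{thm:expo} applies that idea directly on the groupoid. The homotopy is the
classical prism operator, which also appears in \cite[Section 4.3]{SS23} in
the proof of invariance under similarity.

\subsection{Amenability of measured groupoids}
The second result extends the bounded acyclicity of amenable groups.

\begin{introthm}[{\cite[Theorem 4]{SS23}}]\label{thm:amenable}
If a measured groupoid $\calG$ is amenable, then $\Hmb^n(\calG,E)=0$ for every
measurable coefficient $\calG$-module $E$ and every $n\geq1$.
\end{introthm}

For a discrete group one finds a primitive of a cocycle by applying an
invariant mean to its first variable \cite[Theorem 3.6]{Frigerio}, and Blank
\cite{Blank} treated groupoids without a measure in the same way. In the
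measured setting there is an obstacle. Means do not satisfy Fubini's theorem,
so the result need not be measurable in the other variables. Sarti and Savini
overcome this by extending the mean to fiber products, using the invariance
of this extension established by Anantharaman-Delaroche and Renault
\cite{ADR}, and passing to fibers through the duality theory of measurable
bundles of Banach spaces. The later proof in \cite{SS25} requires countable
fibers and uses relatively injective bundles.

We leave the mean as it is and smooth the cocycle instead. After smoothing,
the functions to which the mean is applied are uniform limits of members of
one countable family (Lemma \ref{lem:parameter}). The obstacle disappears, and
the discrete argument works pointwise. This is in the spirit of the classical
use of convolution to produce topologically invariant means
\cite[Section 2.2]{Greenleaf}. We have not found this argument for groupoids
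in the literature.

\vspace{5pt}
\paragraph{\textbf{Structure of the paper.}}
Section \ref{sec:groupoids} collects the definitions and Section
\ref{sec:smoothing} introduces the smoothing operator. Theorem \ref{thm:expo}
is proved in Section \ref{sec:expo} and Theorem \ref{thm:amenable} in Section
\ref{sec:amenability}. These two sections are independent of each other. From
\cite{SS23} we take definitions, but no result.

\section{Groupoids and their bounded cohomology}\label{sec:groupoids}

This section fixes the notation, following \cite[Sections 2--4]{SS23}. Banach
spaces are real; a complex module is handled by forgetting its complex
structure. The word \emph{measurable} refers to the completed measure.

Let $\calG$ be a standard Borel groupoid with unit space $X$, source $s$ and
target $t$, and write $\calG^x=t^{-1}(x)$. Given a probability measure $\nu$
on $\calG$, we put $\mu=t_*\nu$ and disintegrate $\nu=\int_X\nu^x\,d\mu(x)$,
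where each $\nu^x$ is a probability measure on $\calG^x$.

\begin{defn}
The groupoid $\calG$, with the class of $\nu$, is \emph{measured} if inversion
preserves this class and
\begin{equation}\label{eq:qi}
g\nu^{s(g)}\sim\nu^{t(g)}\qquad\text{for almost every }g\in\calG\,.
\end{equation}
\end{defn}

Let $\calG^{(n)}$ be the space of $n$-tuples $y$ of arrows with a common
target $t(y)$. It carries the measure $\int_X\nu_n^x\,d\mu(x)$, where
$\nu^x_n=(\nu^x)^{\otimes n}$, and its null sets depend only on the class of
$\nu$. An expression such as ``for almost every $(\gamma,y)$'' always refers
to this measure on the space of all the listed arrows, with a common target.
Arrows act on tuples by diagonal left multiplication, and $\partial_iy$ is the
tuple $y=(g_0,\dots,g_n)$ with $g_i$ removed.

\begin{defn}
Let $E^\flat$ be a separable Banach space and let
$L^\flat:\calG\to\mathrm{Isom}(E^\flat)$ have measurable orbit maps and
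satisfy $L^\flat(gh)=L^\flat(g)L^\flat(h)$ for almost all composable pairs.
The dual $E$ of $E^\flat$, with the operators $L(g)=L^\flat(g^{-1})^*$, is a
\emph{measurable coefficient $\calG$-module}.
\end{defn}

We write $\Linfw(Y,E)$ for the Banach space of classes of essentially bounded
weak$^*$ measurable maps $Y\to E$. Since $E^\flat$ is separable, each class
has a weak$^*$ Borel representative bounded everywhere by its norm, and we
work with such representatives. Integrals of $E$-valued maps are weak$^*$
integrals, so they commute with each $L(g)$.

\begin{defn}
Let $\Cmb^n(\calG,E)$ be the space of all
$\lambda\in\Linfw(\calG^{(n+1)},E)$ which are \emph{invariant}, that is
\[
\lambda(y)=L(\gamma)\lambda(\gamma^{-1}y)
\qquad\text{for almost every }(\gamma,y)\,.
\]
The \emph{measurable bounded cohomology} $\Hmb^\bullet(\calG,E)$ is the
cohomology of this complex for the differential
$\delta\lambda(y)=\sum_i(-1)^i\lambda(\partial_iy)$, with the quotient
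seminorm.
\end{defn}

\section{Smoothing}\label{sec:smoothing}

Here we construct the operator on which both proofs are based. For an arrow
$g$ and a tuple $y=(g_1,\dots,g_n)\in\calG^{(n)}$ consider the probability
measures
\[
P_g\coloneqq g\nu^{s(g)}\,,\qquad
P_y\coloneqq P_{g_1}\otimes\dots\otimes P_{g_n}\,.
\]
They depend on $y$ in a Borel way. Since $s(\gamma g)=s(g)$, and by
\eqref{eq:qi}, we have
\begin{equation}\label{eq:kernel}
P_{\gamma y}=\gamma P_y\ \text{ whenever }s(\gamma)=t(y)\,,\qquad
P_y\ll\nu_n^{t(y)}\ \text{ for almost every }y\,.
\end{equation}
The second property and Fubini's theorem allow us to integrate identities
that hold almost everywhere:
\begin{itemize}
\item[$(*)$] a statement true for almost every
$(w,y,z)\in\calG^{(k+n+n)}$, where $k\geq0$, is true for $P_y$-almost every
$z$, for almost every $(w,y)$.
\end{itemize}
For $\lambda\in\Cmb^n(\calG,E)$ we define
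\[
S\lambda(y)\coloneqq\int\lambda(z)\,dP_y(z)\,,\qquad
H\lambda(y)\coloneqq\int\Pi\lambda(y;z)\,dP_y(z)\,,
\]
where $y\in\calG^{(n+1)}$ in the first formula, $y\in\calG^{(n)}$ in the
second, and
\[
\Pi\lambda(g_0,\dots,g_{n-1};z_0,\dots,z_{n-1})\coloneqq
\sum_{i=0}^{n-1}(-1)^i\lambda(g_0,\dots,g_i,z_i,\dots,z_{n-1})\,.
\]
In degree zero we set $\Pi=0$ and $H=0$.

\begin{lemma}\label{lem:smoothing}
These formulas define operators $S:\Cmb^n(\calG,E)\to\Cmb^n(\calG,E)$ and
$H:\Cmb^n(\calG,E)\to\Cmb^{n-1}(\calG,E)$ with $\|S\|\leq1$, $\|H\|\leq n$ and
\[
S-\id=\delta H+H\delta\,.
\]
In particular $S$ is a cochain map inducing the identity in cohomology.
\end{lemma}

\begin{proof}
By $(*)$ the classes of $S\lambda$ and $H\lambda$ depend only on the class of
$\lambda$, and the norm bounds are clear. By \eqref{eq:kernel} and $(*)$, for
almost every $(\gamma,y)$ we have
\[
L(\gamma)S\lambda(\gamma^{-1}y)
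=\int L(\gamma)\lambda(\gamma^{-1}z)\,dP_y(z)=S\lambda(y)\,.
\]
The same computation applies to each summand of $H\lambda$, so both operators
preserve invariance. Finally, for all $y,z\in(\calG^x)^{n+1}$ we have the
prism identity \cite[proof of Theorem 2.10]{Hatcher}
\[
\lambda(z)-\lambda(y)=\Pi(\delta\lambda)(y;z)
+\sum_{j=0}^n(-1)^j\,\Pi\lambda(\partial_jy;\partial_jz)\,.
\]
Indeed, in $\Pi(\delta\lambda)$ the terms which omit $g_i$ or $z_i$ from the
$i$-th summand telescope to the left-hand side, and the others cancel against
the sum over $j$. Integrate with respect to $dP_y(z)$ and note that
$\partial_j$ maps $P_y$ to $P_{\partial_jy}$.
\end{proof}

\section{The exponential law}\label{sec:expo}

In this section $G$ is locally compact and second countable, $(X,\mu)$ is a
standard Borel $G$-space with a quasi-invariant probability measure, and
$\calG=G\ltimes X$ carries the product of the Haar class with the class of
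$\mu$. We denote by $[g,x]$ the arrow from $g^{-1}x$ to $x$ given by $g$, so
that $[g,x][k,g^{-1}x]=[gk,x]$.

We first recall the meaning of the group side of the theorem. The space
$V\coloneqq\Linfw(X,E)$ is the dual of $\Lone(X,E^\flat)$, and $G$ acts on it
by
\begin{equation}\label{eq:action}
(g\cdot u)(x)=L([g,x])\,u(g^{-1}x)\,.
\end{equation}
This action is dual to a continuous isometric action on the
predual.\footnote{As $L$ is multiplicative only almost everywhere,
\eqref{eq:action} is to be read for almost every $g$. A measurable, almost
everywhere multiplicative map from $G$ to a Polish group, here the isometry
group of $\Lone(X,E^\flat)$, agrees almost everywhere with a unique continuous
homomorphism \cite[Theorems B.2 and B.3]{Zimmer}.} By definition,
$\Hcb^\bullet(G,V)$ is the cohomology of the complex $\Ccb^\bullet(G,V)$ of
bounded, norm continuous, equivariant maps $G^{\bullet+1}\to V$, with the
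supremum norm and the differential $\delta$.

\begin{thmone}
For every $n\geq0$, regarding a map $G^{n+1}\to V$ as a map
$G^{n+1}\times X\to E$ induces an isometric isomorphism
$\Hcb^n(G,V)\cong\Hmb^n(\calG,E)$.
\end{thmone}

\begin{proof}
Fix a probability measure $p$ on $G$ in the Haar class. Since $\mu$ is
quasi-invariant, we may take $\nu=p\otimes\mu$ in the coordinates $[g,x]$.
Then $\calG^{(n+1)}=G^{n+1}\times X$ with the product measure, and $P_{[g,x]}$
is the translate $gp$ on the fiber over $x$. For $y\in G^{n+1}$ write
$\lambda_y=\lambda(y,\cdot)\in V$. By Fubini's theorem $\lambda$ is invariant
exactly when
\begin{equation}\label{eq:equivariance}
\lambda_y=\gamma\cdot\lambda_{\gamma^{-1}y}
\qquad\text{for almost every }(\gamma,y)\in G\times G^{n+1}\,.
\end{equation}

A bounded continuous map $f:G^{n+1}\to V$ has separable range, so it is a
uniform limit of Borel maps with countably many values. Hence there is a
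unique $\lambda\in\Linfw(G^{n+1}\times X,E)$ with $\lambda_y=f(y)$ for almost
every $y$, and $\|\lambda\|=\sup_y\|f(y)\|$ by continuity. Both $f(y)$ and
$\gamma\cdot f(\gamma^{-1}y)$ are weak$^*$ continuous in $(\gamma,y)$, so
\eqref{eq:equivariance} holds if and only if $f$ is equivariant. Thus
$\Ccb^\bullet(G,V)$ is, isometrically, the subcomplex of
$\Cmb^\bullet(\calG,E)$ formed by the cochains for which $y\mapsto\lambda_y$
agrees almost everywhere with a continuous map.

The operator $S$ takes values in this subcomplex. Indeed, for
$y=(g_0,\dots,g_n)$ and $y'=(g_0',\dots,g_n')$ we have
\[
\|(S\lambda)_y-(S\lambda)_{y'}\|
\leq\|\lambda\|\sum_{i=0}^n\|g_ip-g_i'p\|\,,
\]
where measures carry the total variation norm, and translation is continuous
on $\Lone(G)$. The operator $H$ preserves the subcomplex. Indeed, by Fubini's
theorem it sends $f\in\Ccb^n(G,V)$ to the Bochner integral
\[
(g_0,\dots,g_{n-1})\mapsto\int_{G^n}
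\Pi f(g_0,\dots,g_{n-1};g_0k_0,\dots,g_{n-1}k_{n-1})\,dp^{\otimes n}(k)\,,
\]
which is continuous by dominated convergence.

By Lemma \ref{lem:smoothing}, the inclusion and $S$ therefore induce mutually
inverse maps in cohomology. Neither increases norms, so both maps are
isometric. The inclusion does not depend on $p$.
\end{proof}

\section{Amenability}\label{sec:amenability}

We return to an arbitrary measured groupoid. The notion of amenability is the
one of \cite[Definitions 7.1 and 7.2]{SS23}, which comes from \cite{ADR}.
Recall that a \emph{mean} is a positive linear functional sending $1$ to $1$.

\begin{defn}\label{def:amenable}
A measured groupoid $\calG$ is \emph{amenable} if there are means $\frakm^x$
on $\Linf(\calG^x,\nu^x)$, for $x\in X$, such that for each bounded Borel
function $u:\calG\to\mathbb{R}$:
\begin{itemize}
\item[(i)] the function $x\mapsto\frakm^x(u)$ is measurable;
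\item[(ii)] $\frakm^{s(\gamma)}(u(\gamma\,\cdot))=\frakm^{t(\gamma)}(u)$ for
almost every $\gamma\in\calG$.
\end{itemize}
The null set in (ii) is allowed to depend on $u$.
\end{defn}

We fix such means and an integer $n\geq1$. If $f$ is a bounded Borel map on
$\calG^{(n+1)}$, with values in $\mathbb{R}$ or in $E$, we smooth it in all
variables but the first:
\[
f^y(h)\coloneqq\int f(h,z)\,dP_y(z)\,,\qquad
y\in\calG^{(n)}\,,\ h\in\calG^{t(y)}\,.
\]
The next lemma says that (i) and (ii) remain true for $f^y$, with $y$ as a
parameter.

\begin{lemma}\label{lem:parameter}
Let $f:\calG^{(n+1)}\to[-1,1]$ be Borel. Then $y\mapsto\frakm^{t(y)}(f^y)$ is
measurable, and
$\frakm^{s(\gamma)}(f^y(\gamma\,\cdot))=\frakm^{t(\gamma)}(f^y)$ for almost
every $(\gamma,y)$.
\end{lemma}

\begin{proof}
Choose a countable algebra generating the Borel sets of $\calG^{(n)}$ and let
$\psi_1,\psi_2,\dots$ be its simple functions with rational values. They are
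dense in $\Lone$ of every finite Borel measure on $\calG^{(n)}$. Put
\[
u_j(h)\coloneqq\int f(h,z)\psi_j(z)\,d\nu_n^{t(h)}(z)\,,\qquad
\varepsilon_j(y)\coloneqq\big\|P_y-\psi_j\nu_n^{t(y)}\big\|\,.
\]
Each $u_j$ is a bounded Borel function on $\calG$. Each $\varepsilon_j$ is
Borel, because the total variation of a signed measure is the supremum of its
integrals against those $\psi_k$ with $|\psi_k|\leq1$. We have
\[
|f^y-u_j|\leq\varepsilon_j(y)\ \text{ on }\calG^{t(y)}\,,\qquad
\inf_j\varepsilon_j(y)=0\ \text{ for almost every }y\,,
\]
the latter by \eqref{eq:kernel} and the Radon--Nikodym theorem. Since means
have norm one,
\[
\frakm^{t(y)}(f^y)=\inf_j\big(\frakm^{t(y)}(u_j)+\varepsilon_j(y)\big)
\]
for almost every $y$, and the right-hand side is measurable by (i). Moreover,
almost every $\gamma$ satisfies (ii) for all the $u_j$ at once. For such
$\gamma$ the two sides of the asserted equality differ by at most
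$2\inf_j\varepsilon_j(y)$.
\end{proof}

The means apply also to bounded weak$^*$ Borel maps $\varphi:\calG^x\to E$: we
let $\frakm^x(\varphi)\in E$ be the functional
$v\mapsto\frakm^x(\langle\varphi,v\rangle)$ on $E^\flat$. This operation is
linear of norm at most one, ignores $\nu^x$-null sets, fixes constants and
commutes with each $L(\gamma)$.

\begin{thmtwo}
Let $\calG$ be amenable and let $n\geq1$. Every cocycle $c\in\Cmb^n(\calG,E)$
is a coboundary, so $\Hmb^n(\calG,E)=0$.
\end{thmtwo}

\begin{proof}
We may assume $\|c\|\leq1$. Define $b:\calG^{(n)}\to E$ by
\[
b(y)\coloneqq\frakm^{t(y)}(c^y)\,.
\]
Apply Lemma \ref{lem:parameter} to $\langle c,v\rangle$, with $v$ ranging over
a countable dense subset of the unit ball of $E^\flat$. It shows that the
bounded map $b$ is weak$^*$ measurable and that
\begin{equation}\label{eq:b}
b(y)=\frakm^{s(\gamma)}(c^y(\gamma\,\cdot))
\qquad\text{for almost every }(\gamma,y)\,.
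\end{equation}

We check that $b$ is invariant. The invariance of $c$, together with $(*)$ and
\eqref{eq:kernel}, gives for almost every $(\gamma,h,y)$
\[
c^y(h)=\int L(\gamma)c(\gamma^{-1}h,\gamma^{-1}z)\,dP_y(z)
=L(\gamma)c^{\gamma^{-1}y}(\gamma^{-1}h)\,.
\]
By \eqref{eq:qi} it follows that, for almost every $(\gamma,y)$, the maps
$c^y(\gamma\,\cdot)$ and $L(\gamma)c^{\gamma^{-1}y}$ agree
$\nu^{s(\gamma)}$-almost everywhere. Applying $\frakm^{s(\gamma)}$ and using
\eqref{eq:b} we get $b(y)=L(\gamma)b(\gamma^{-1}y)$. Hence
$b\in\Cmb^{n-1}(\calG,E)$.

The equation $\delta c=0$ says that
$c(z)=\sum_{i=0}^n(-1)^ic(h,\partial_iz)$ for almost every
$(h,z)\in\calG^{(n+2)}$. Integrating with respect to $dP_y(z)$, as $(*)$
permits, we obtain
\[
Sc(y)=\sum_{i=0}^n(-1)^ic^{\partial_iy}(h)
\qquad\text{for almost every }(h,y)\,.
\]
The left-hand side does not depend on $h$, so applying $\frakm^{t(y)}$ in the
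variable $h$ yields $Sc=\delta b$. By Lemma \ref{lem:smoothing} we conclude
that $c=\delta(b-Hc)$.
\end{proof}

\begin{oss}
The primitive $b-Hc$ is linear in $c$ and has norm at most $(n+1)\|c\|$. The
contraction built in \cite[Section 7]{SS23} gives the better bound $\|c\|$,
which is irrelevant for the vanishing. When the fibers are countable, the
$\nu^x$ are atomic and Lemma \ref{lem:parameter} holds with $P_y$ replaced by
the Dirac mass at $y$. In that case $S$ becomes the identity and $b$ is the
classical primitive.
\end{oss}

\end{document}
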